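# On the Pressure Spike in the Heavily Loaded Elastohydrodynamic Line Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard model of a lubricated elastic line contact, with an incompressible lubricant obeying the Barus viscosity law. Whether its outlet pressure spike is finite has been debated since Petrusevich found it in 1951. We prove that the spike is infinite at heavy loads. No bounded, or even square integrable, pressure solves the problem. Integrable solutions with nonnegative dissipation exist, and each has a singularity of inverse square root type on its upstream side and of logarithmic type on its downstream side. We also prove the Ertel–Grubin film thickness law and Greenwood's law for the outlet constriction, with their constants.

## 1. Main results

Let $\alpha,\lambda>0$ and $\varepsilon=\alpha\lambda$. In Hertzian units, the problem is to find a pressure $p\ge0$, a film thickness $h>0$, an outlet point $b$ and constants $h_0,h_*$ such that

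$$
e^{-\alpha p}p'=\lambda\frac{h-h_*}{h^3}\ \ (x<b),\qquad p(-\infty)=0,\qquad p=0\ \ (x\ge b),\qquad h(b)=h_*, \tag{1.1}
$$

$$
h(x)=h_0+\frac{x^2}{2}-\frac1\pi\int\log|x-s|\,p(s)\,ds, \tag{1.2}
$$

and $\int p=\pi/2$. Put $u=h-h_*$ and

$$
\Phi(z)=z+\frac1\pi\int\frac{p(x)}{x-z}\,dx,\qquad \operatorname{Im}z>0 .
$$

To allow infinite pressures, we write (1.1) as an equation for $e^{-\alpha p}$. A *solution* must satisfy the following two conditions.

**(A)** There is a function $w\in C^1(\mathbb R)$, $w\ge0$, such that

$$
p=\alpha^{-1}\log^+(1/w),\qquad w'=-\varepsilon u/h^3\ \text{ on }(-\infty,b],\qquad w(-\infty)=1,\qquad w=1\ \text{ on }[b,\infty).
$$

Moreover $\int p=\pi/2$ and $\int p\log(1+|x|)<\infty$. The function $h$ is continuous and positive, and (1.2) holds a.e.

**(B)** The function $v=pu$, taken to be $0$ where $w=0$, is bounded and continuous. There is a finite measure $\mu\ge0$ such that

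$$
\Phi(z)^2=z^2-1+\frac2\pi\int\frac{v(x)\,dx}{(x-z)^2}+\frac2\pi\int\frac{d\mu(x)}{z-x}. \tag{1.3}
$$

Formula (1.3) is the weak form of the energy balance $ph'=(pu)'-\mu$, in which $\mu$ is the dissipation. Condition (B) follows from (A) whenever $p\in L^2$ (Lemma 7.3). So the definition includes all classical solutions, and all solutions whose spike is merely logarithmic.

Set

$$
\kappa=\frac{2\sqrt2}{3},\qquad I_0=\int_0^\infty\frac{t^{3/2}\,dt}{(1+t^{3/2})^3}=\frac{4\pi}{27\sqrt3},\qquad \gamma=I_0\kappa^{-2/3}.
$$

Let $\theta\approx0.656$ be the root in $(0,3\sqrt3/2)$ of

$$
\theta^{2/3}\int_0^1\frac{\theta\sqrt t\,(1-t)}{\big(1-\theta\sqrt t\,(1-t)\big)^3}\,dt=I_0. \tag{1.4}
$$

The root is unique, since the left side increases from $0$ to $\infty$.

**Theorem 1.1.** *For each $\omega\in(0,1)$ there is $\varepsilon_0>0$ such that, if*

$$
\varepsilon\le\varepsilon_0,\qquad \alpha\varepsilon^{1/4}\ge1/\varepsilon_0, \tag{1.5}
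$$

*then every solution has the following properties.*

1. *The pressure is positive on $(-\infty,b)$, so that $w=e^{-\alpha p}$.*
2. *There are $d<b$ and $K>0$ such that, as $r\downarrow0$,*
$$
\int_{d-r}^dp\sim2K\sqrt r,\qquad p(d-r)\ge\frac{K}{12\sqrt r}, \tag{1.6}
$$
$$
p(d+r)=\frac{3}{2\alpha}\log\frac1r+O(1),\qquad h(d+r)-h_*\sim-2K\sqrt r. \tag{1.7}
$$
3. *With $\ell=(\theta h_*/\kappa)^{2/3}$, each of the following quotients is within $\omega$ of $1$:*
$$
\frac{h_*}{(\gamma\varepsilon)^{3/4}},\qquad
\frac{\min h}{\big(1-\frac{2\theta}{3\sqrt3}\big)h_*},\qquad
\frac{b-1}{\ell/3},\qquad\frac{1-d}{2\ell/3},\qquad\frac{K}{\sqrt2\,\ell/3}.
$$

*In particular, under (1.5) no $p\in L^2$ satisfies (A), and the problem has no classical solution.*

The next theorem shows that the class described above is not empty.

**Theorem 1.2.** *A solution in the sense of (A) and (B) exists for all $\alpha,\lambda>0$.*

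For any fixed materials, lubricant and speed, (1.5) holds at all sufficiently large loads (Corollary 11.1).

## 2. Introduction

Problem (1.1)–(1.2) is the basic model of the oil film in gears and roller bearings; see [8] for its history. Ertel and Grubin [9] estimated the film thickness by assuming that the inlet has the shape of the dry Hertz gap. The $3/4$ power form of their law appears in Crook [5]. Petrusevich [13] and Dowson and Higginson [6] computed a sharp second pressure peak near the outlet.

The closest predecessor of our result is the model of Greenwood [7]. He postulated an exactly parallel film on a displaced Hertzian flat and obtained a singular spike followed by a constriction. The limiting profiles below belong to these authors. Our contribution is to derive them from the coupled equations.

Greenwood's model does not decide whether the spike of the full problem is infinite, since viscous flow could round it off on a smaller scale. That question has been studied numerically and by local or matched expansions; see Kostreva [12], Hall [10], and Bissett and Spence [3]. Bissett and Glander [2] resolved a smooth spike in their computations. Theorem 1.1 shows that such rounding cannot occur under (1.5): the singularity is present at finite values of all parameters.

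The rigorous literature, including Oden and Wu [14], Hu [11], Rodrigues [15], and Ciuperca and Tello [4], constructs solutions in Sobolev spaces on bounded domains, under restrictions on the viscosity or the data. To our knowledge, neither the singularity of the spike nor the film thickness laws have been proved before. The different, isoviscous limit is treated by formal asymptotics in [17].

Our results concern the fully flooded model with one outlet point. They make no claim about compressible or non-Newtonian lubricants.

## 3. Strategy of the proof

The function $\Phi$ maps the upper half-plane into itself and has boundary values $h'+ip$. The argument has three stages.

1. Formula (1.3) bounds the distance from the Hertz solution by a single length $\sigma$, which turns out to be comparable to $\sqrt\varepsilon$.

2. We magnify both edges of the contact by $1/\sigma$. The limits solve a mixed boundary value problem, and their squares are rational functions. The sign of $\mu$ selects the bounded solution at the inlet. The Reynolds equation selects the unbounded one at the outlet.

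3. We slide a harmonic barrier with a square root tip towards the actual solution. The exponential viscosity law prevents contact everywhere except at the tip. Contact at the tip forces $\mu$ to have an atom, and this atom is the spike.

Squaring a Cauchy integral is a classical device in singular integral equations. The barriers adapt the sliding method of Berestycki and Nirenberg [1] and the quadratic comparison functions familiar from the Signorini problem.

## 4. Organization of the work

- Sections 5 and 6 fix notation and list the standard facts we use.
- Section 7 proves local results valid for all parameters.
- Section 8 determines the heavy load limit.
- Sections 9 and 10 prove the two theorems.
- Section 11 contains two corollaries and a question.

## 5. Convention and notation

We write $z=x+iy$, $Q=1-w$ and $Z=\{w=0\}$. The set $Z$ is compact and null. On $Z$ we have $w'=0$, hence $u=0$. We regard $p$ as a continuous function with values in $[0,\infty]$.

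The mass of $\mu$ is $\|\mu\|$, and $[\,\cdot\,]_{1/2}$ is the Hölder seminorm of order $1/2$. Put

$$
\mathcal Cf(z)=\frac1\pi\int\frac{f(x)}{x-z}\,dx,\qquad Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(s)}{x-s}\,ds,
$$

$$
U(z)=h_0-h_*+\operatorname{Re}\frac{z^2}{2}-\frac1\pi\int\log|z-s|\,p(s)\,ds .
$$

Thus $U$ is a harmonic extension of $u$, and $U_x-iU_y=\Phi$. Positive constants $c,C$ are absolute unless stated otherwise.

## 6. Prerequisite knowledge

Properties 6.1–6.3 are standard facts of function theory in a half-plane; see [18, 19].

**Property 6.1.** For real $f\in L^2$, the function $\mathcal Cf$ has boundary values $-Hf+if$, and $(\mathcal Cf)^2=-2\,\mathcal C(fHf)$. For real $f,g\in W^{1,2}(\mathbb R)$,

$$
-\int f'Hg=\frac1{2\pi}\iint\frac{(f(x)-f(s))(g(x)-g(s))}{(x-s)^2}\,dx\,ds .
$$

**Property 6.2.** Let $\Psi$ be analytic in the upper half-plane with $\operatorname{Im}\Psi\ge0$. Then $\operatorname{Im}\Psi$ is a nonnegative multiple of $y$ plus the Poisson integral of a nonnegative *boundary measure*.

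- The measure of $[x-y,x+y]$ is at most $2\pi y\operatorname{Im}\Psi(x+iy)$.
- Locally uniform convergence of such functions implies vague convergence of their boundary measures.
- Off the support of the measure, $\Psi$ continues analytically with real values, and $\Psi'>0$ there unless $\Psi$ is constant.
- If the measure is zero, then $\Psi$ is affine.

**Property 6.3** (Hardy–Littlewood). Suppose $|\nabla U|\le Ay^{-1/2}$ in the half-plane, or in a square resting on the real axis. Then $U$ extends to the closure with $[U]_{1/2}\le CA$.

**Property 6.4** ([16, Lemma I.1.8]). Consider two compactly supported positive measures of equal mass and finite logarithmic energy. Their difference has positive logarithmic energy unless it is zero.

**Property 6.5** (Hertz). For $p_H=\sqrt{(1-x^2)^+}$, the function $\Phi$ is $\Phi_H=\sqrt{z^2-1}$. Normalize the corresponding $U_H$ to vanish on $[-1,1]$. Its trace $u_H$ is even, and

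$$
u_H(1+\delta)=\delta^{3/2}\int_0^1\sqrt{t(2+\delta t)}\,dt\ge\kappa\delta^{3/2}\qquad(\delta\ge0).
$$

Also $\operatorname{Im}\Phi_H(z)\ge\sqrt{1-x^2}$ for $|x|\le1$.

## 7. Local properties of solutions

**Lemma 7.1.** *Let $p\ge0$ and $\int p\le\pi/2$. Let $h$ be continuous and given by (1.2), and put $\bar h=\int_{-1}^0h$. Then $h(x)\ge\bar h+x^2/4-C$. If $p\le1$ on $[x-1,x+1]$, then also $h(x)\le\bar h+C(1+x^2)$.*

*Suppose further that $h>0$ on $(-\infty,b]\cup[-1,0]$. Then $h\ge x^2/8$ for $|x|\ge R_0$, with $R_0\ge1$ absolute, and*

$$
\int_{\{h>t\}}h^{-2}\le C(t^{-2}+t^{-3/2})\qquad(t>0). \tag{7.1}
$$

*For $h_*>0$, the function $Q(x)=\varepsilon\int_{-\infty}^xu/h^3$, $x\le b$, satisfies*

$$
Q\le C\varepsilon(h_*^{-2}+h_*^{-3/2}),\qquad Q(x)\le C\varepsilon|x|^{-3}\quad(x\le-R_0). \tag{7.2}
$$

*Proof.* We have

$$
h(x)-\bar h=\frac{x^2}2-\frac16+\frac1\pi\int\Big(\int_{-1}^0\log|t-s|\,dt-\log|x-s|\Big)p(s)\,ds .
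$$

The inner integral equals $\log(1+|s|)+O(1)$. The first two bounds therefore follow from

$$
-\log(1+|x|)\le\log\frac{1+|s|}{|x-s|}\le\log(2+|x|)+\log^+\frac1{|x-s|}.
$$

For (7.1), split the integral at $|x|=\max(R_0,\sqrt t)$. For (7.2), use $u/h^3\le h^{-2}\mathbf 1_{\{h>h_*\}}$. ∎

In particular, (A) implies $p=O(|x|^{-3})$ and $v=O(|x|^{-1})$ at $-\infty$.

**Lemma 7.2.** *Assume (A). Let $x<b$, $u(x)\ne0$ and $r=u(x)^2/(4A^2)$. If $[u]_{1/2}\le A$ on $[x-r,x+r]$, then*

$$
\min\big(1,|u(x)|/h_*\big)^3\le CA^2\varepsilon^{-1}w(x). \tag{7.3}
$$

*Proof.* Put $t=|u(x)|$. On $[x-r,x+r]$ we have $t/2\le|u|\le3t/2$. Since $u(b)=0$, this interval lies to the left of $b$. On it $w$ is monotone, and

$$
|w'|\ge\varepsilon\,\frac{t/2}{(h_*+3t/2)^3}.
$$

Integrate from $x$ in the direction in which $w$ decreases, and use $w\ge0$. ∎

Consequently, if $u$ is locally $1/2$-Hölder, then

$$
|u|\le Cw^{1/3}=Ce^{-\alpha p/3}\quad\text{near }Z, \tag{7.4}
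$$

with $C$ depending on the solution. In that case $v$ is continuous.

**Lemma 7.3.**

1. *If (A) holds and $p\in L^2$, then (B) holds.*
2. *Every solution satisfies*
$$
|\Phi^2-\Phi_H^2|\le\frac{2(\|v\|_\infty+\|\mu\|)}{y},\qquad\|\mu\|=-\int xp. \tag{7.5}
$$
*Moreover $U$ is locally $1/2$-Hölder on the closed half-plane, with trace $u$.*

*Proof.* 1. Here $h'=x-Hp\in L^2_{\rm loc}$. So $u$ is locally $1/2$-Hölder, $v$ is bounded and continuous, and $ph'\in L^1$.

On each component of $\mathbb R\setminus Z$ we have $v'=ph'+p'u$ and $p'u\ge0$, and $v$ tends to zero at both ends. Hence $p'u\in L^1$. Summing over the components gives $v'=ph'+\mu$ in distributions on $\mathbb R$, with $\mu=p'u\,dx$.

The load condition gives

$$
\Phi^2-z^2+1=2\,\mathcal C(xp)+(\mathcal Cp)^2. \tag{7.6}
$$

By Property 6.1, the right side is $2\,\mathcal C(ph')$. Integration by parts yields (1.3).

2. The inequality follows directly from (1.3). Identity (7.6) holds for every solution. Multiply (1.3) and (7.6) by $z=iy$, compare them, and let $y\to\infty$. Since $v$ vanishes at infinity, we obtain the formula for $\|\mu\|$. The last assertion follows from Property 6.3. ∎

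**Lemma 7.4.** *Every solution has the following comparison properties.*

1. *Let $V$ be harmonic near a real point $x$. If $U-V$ has a local maximum at $x$ relative to the closed half-plane, then $p(x)\ge-V_y(x)$.*
2. *Let $t,\rho>0$, and suppose that*
$$
U(x+iy)\le u(x_0)+t\rho/4-2ty\qquad(|x-x_0|\le\rho,\ 0\le y\le\rho).
$$
*Then some $x_1\in[x_0-\rho,x_0+\rho]$ satisfies $u(x_1)\ge u(x_0)$ and $p(x_1)\ge t$.*

*Proof.* 1. If $x\in Z$, then $p(x)=\infty$. Otherwise $p$ is finite and continuous near $x$, so $-U_y(x+iy)\to p(x)$ as $y\downarrow0$. Now compare the vertical difference quotients of $U$ and $V$.

2. Take $V=-ty+\frac t{2\rho}\big((x-x_0)^2-y^2\big)$. In the rectangle,

$$
U-V\le u(x_0)+\frac{t\rho}4-\frac{ty}2-\frac t{2\rho}(x-x_0)^2 .
$$

On the top and the vertical sides this is less than $u(x_0)=(U-V)(x_0)$. So the maximum of $U-V$ is attained at an interior point $x_1$ of the bottom side. There $u(x_1)\ge u(x_0)$, and part 1 applies. ∎

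**Lemma 7.5.** *Fix a solution and $d\in\mathbb R$, and define $K\ge0$ by $\mu(\{d\})=\pi K^2/2$. Then, as $r\downarrow0$,*

$$
r^{-1/2}\big(U(d+r\zeta)-u(d)\big)\to-2K\operatorname{Re}\sqrt\zeta \tag{7.7}
$$

*locally uniformly on the closed half-plane. If $K>0$, then $d<b$, and (1.6) and (1.7) hold.*

*Proof.* Constants in this proof depend on the solution.

1. Put $z=d+r\zeta$ in (1.3) and multiply by $r$. The term containing $v$ tends to $\frac2\pi v(d)\int(\xi-\zeta)^{-2}d\xi=0$. The term containing $\mu$ tends to $K^2/\zeta$. Since $\operatorname{Im}\Phi>0$, it follows that

$$
\sqrt r\,\Phi(d+r\zeta)\to-K\zeta^{-1/2}.
$$

Together with the Hölder bound, this proves (7.7).

2. Let $K>0$. By Property 6.2, $\sqrt r\,p(d+r\xi)\,d\xi$ converges vaguely to $K|\xi|^{-1/2}\mathbf 1_{\{\xi<0\}}d\xi$. This gives the first part of (1.6). In particular $p$ is unbounded near $d$, so $d\in Z$, $d<b$ and $u(d)=0$.

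Now (7.7) gives $u(d+r)\sim-2K\sqrt r$. Integrating the equation for $w$ gives $w(d+r)\sim\frac43\varepsilon Kh_*^{-3}r^{3/2}$. This proves (1.7).

3. For $|\zeta|\le2$ we have $2\operatorname{Re}\sqrt\zeta\ge\frac12\operatorname{Im}\zeta$. So, for small $r$, Lemma 7.4(2) applies with $x_0=d-r$, $\rho=r/2$ and $t=K/(4\sqrt r)$. By (7.4),

$$
u(d-r)\le Ce^{-\alpha K/(12\sqrt r)} .
$$

Hence $w(d-r)=\varepsilon\int_{d-r}^du/h^3\le Cr\,e^{-\alpha K/(12\sqrt r)}$. This proves the second part of (1.6). ∎

## 8. The heavy load limit

In this section and the next, we consider an arbitrary sequence of solutions with

$$
\varepsilon\to0,\qquad\alpha\varepsilon^{1/4}\to\infty .
$$

We usually omit the index $n$. Statements are made for large $n$, and we pass freely to subsequences. Define

$$
\sigma^2=\varepsilon+\|\mu\|+\|v\|_\infty,\qquad S=\sigma^2/\varepsilon\ge1,\qquad\beta=\alpha\sqrt\sigma .
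$$

Since $\beta=\alpha\varepsilon^{1/4}S^{1/4}$, we have $\beta\to\infty$ and $S\le\beta^4$.

**Lemma 8.1.** *The pressures converge weakly to $p_H$ as measures, and $\sigma\to0$.*

*Proof.* 1. Lemma 7.1 gives $|b|\le R_0+\sqrt{8h_*}$. Suppose $\sup Q\le1/2$. Then $p\le2Q^+/\alpha$, and (7.2) gives $\int Q^+\le C$. This contradicts $\int p=\pi/2$, because $\alpha\to\infty$.

Thus $\sup Q>1/2$, and (7.2) yields $h_*\le C\sqrt\varepsilon$. By Lemma 7.1, $|b|\le R_0$ and $\bar h\le C$, and

$$
p\le C\lambda|x|^{-3}\quad(x\le-R_0),\qquad|v|\le C\lambda\quad(x\le-R_0-1). \tag{8.1}
$$

By (7.5), $\|\mu\|\le C$.

2. On $[-R_0-2,R_0+1]$, both $[u]_{1/2}$ and $\sup|u|$ are at most $A=C(1+\sigma)$. This follows from (7.5), Property 6.3 and $u(b)=0$. Lemma 7.2 then gives, on $[-R_0-1,b]$,

$$
\alpha|v|\le|u|\log(CA^2/\varepsilon)+3|u|\log^+(h_*/|u|)\le|u|\log(CA^2/\varepsilon)+3h_* . \tag{8.2}
$$

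Since $\alpha\ge\varepsilon^{-1/4}$, we obtain $\|v\|_\infty\le o(1)(1+\sigma)\log(2+\sigma)$. Hence $\sigma$ is bounded and $\|v\|_\infty\to0$.

3. Along a subsequence, $U$ converges locally uniformly on the closed half-plane. By (8.1), $p$ converges, together with its first moment, to a compactly supported measure $p_\infty$ of mass $\pi/2$.

The limit $u_\infty$ of $u$ is continuous and is given by (1.2) for $p_\infty$, up to a constant. It is nonnegative because $u>-h_*$. Also $u_\infty p_\infty=0$, because $v\to0$. Therefore

$$
\int(u_\infty-u_H)\,d(p_\infty-p_H)\le0 .
$$

By Property 6.4, $p_\infty=p_H$. Finally $\|\mu\|=-\int xp\to0$. ∎

**Lemma 8.2.** *There is an absolute constant $R\ge3$ for which the following hold.*

1. *On the closed half-plane, $|U-U_H|\le C\sigma^{3/2}$ and $[U-U_H]_{1/2}\le C\sigma$.*
2. *For $|x|\ge1+R\sigma$ we have $u_H/2\le u\le2u_H$. Moreover $\int_{-\infty}^{-1-R\sigma}\sqrt{x^2-1}\,p=o(\sigma^2)$.*
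3. *For $|x|\le1+R\sigma$ we have $\min(1,|u|/h_*)^3\le CSw$.*
4. *We have $h_*^2\le C\varepsilon\sigma$ and $\|v\|_\infty=o(\sigma^2)$.*
5. *There is $x_+\in[1-3R\sigma,1-R\sigma]$ with $w(x_+)\to0$ and $x_+<b\le1+R\sigma$. On $J=[-1+R\sigma,x_+]$,*
$$
\int_Ju^+=o(h_*\sigma),\qquad\int_J|u|\le Ch_*\sigma .
$$

*Proof.* 1. The set $\Omega=\{y|z^2-1|>4\sigma^2\}$ is a union of upward vertical rays, and $\Phi/\Phi_H\to1$ along each ray. By (7.5), $|\Phi^2/\Phi_H^2-1|<1/2$ on $\Omega$. Taking the principal square root gives

$$
|\Phi-\Phi_H|\le\frac{2\sigma^2}{y|\Phi_H|}\quad\text{on }\Omega .
$$

Everywhere $|z^2-1|\ge y$. Off $\Omega$ we therefore have $y\le2\sigma$ and $|\Phi|+|\Phi_H|\le C\sigma y^{-1/2}$. In both cases,

$$
|\Phi-\Phi_H|\le C\min\big(\sigma y^{-1/2},\ \sigma^2y^{-3/2}\big).
$$

This proves the Hölder bound. Integration along vertical rays gives $|U-U_H-c_0|\le C\sigma^{3/2}$ for some constant $c_0$.

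Since $u(b)=0\le u_H(b)$, we have $c_0\le C\sigma^{3/2}$. If $c_0<-C\sigma^{3/2}$, then $u<0$ on $[-1,1]$. The pressure would be nonincreasing there, contrary to Lemma 8.1. This proves part 1.

2. The first assertion of part 2 follows from part 1 when $R$ is large. Let $x=-1-\delta$ with $\delta\ge R\sigma$. Since $u_H(1+\delta)/\delta^{3/2}$ is increasing,

$$
0<Q(x)\le4\varepsilon\int_{-\infty}^xu_H^{-2}\le\frac{2\varepsilon\delta}{u_H(x)^2}\le\frac{9\varepsilon}{4\delta^2}\le\frac14 . \tag{8.3}
$$

As $\delta\le Cu_H^{2/3}$, it follows that $p\le C\lambda u_H^{-4/3}$. Note that $|u_H'|=\sqrt{x^2-1}$. So on this half-line both $\sup|v|$ and $\int\sqrt{x^2-1}\,p$ are at most $C\lambda\sigma^{-1/2}=C\varepsilon/\beta=o(\sigma^2)$.

3. For $|x|\le1+(R+1)\sigma$, part 1 gives $|u|\le C\sigma^{3/2}$ and $[u]_{1/2}\le C\sigma$. Apply Lemma 7.2 with $A=C\sigma$, taking $C$ so large that $r\le\sigma$. This proves part 3 for $x<b$. For $x\ge b$ it is trivial.

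4. Let $\delta=1-|x_0|\ge R\sigma$, and put $\rho=\delta/2$ and $2t=\sqrt{\delta/2}$. By Property 6.5, $U_H\le-2ty$ in the rectangle of Lemma 7.4(2). By part 1, that lemma applies if $R$ is large enough; we now fix $R$. We obtain a point $x_1$ with

$$
|x_1-x_0|\le\delta/2,\qquad u(x_1)\ge u(x_0),\qquad w(x_1)\le e^{-c\beta\sqrt{\delta/\sigma}} . \tag{8.4}
$$

Take $x_0=-1+R\sigma$. By (8.3) and (8.4), $Q$ increases by at least $1/2$ over an interval of length $C\sigma$. Since $Q'\le\varepsilon h_*^{-2}$, we get $h_*^2\le C\varepsilon\sigma\le C\sigma^3$.

As in (8.2), part 3 now gives

$$
|v|\le C\sigma^2\beta^{-1}\log(CS)=o(\sigma^2)\qquad(|x|\le1+R\sigma).
$$

Part 2 gives $b\le1+R\sigma$. Together with step 2, this proves part 4.

5. Let $x_+$ be the point that (8.4) gives for $x_0=1-2R\sigma$. Then $w(x_+)\to0$, so $x_+<b$.

For general $x_0\in J$, combine (8.4), part 3 and $S\le\beta^4$. With a smaller $c$, we get

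$$
u(x_0)\le h_*e^{-c\beta\sqrt{\delta/\sigma}} .
$$

Thus $\int_Ju^+\le Ch_*\sigma/\beta^2$. Finally $u/h^3\le u/h_*^3$ for either sign of $u$, so

$$
\varepsilon h_*^{-3}\int_Ju\ge w(-1+R\sigma)-w(x_+)\ge-1 .
$$

Hence $\int_Ju\ge-h_*^3/\varepsilon\ge-Ch_*\sigma$, which completes part 5. ∎

We now magnify the two edges. Write $z=\pm1+\sigma\zeta$ and $\xi=\operatorname{Re}\zeta$. In these variables, put

$$
\Psi_n=\sigma^{-1/2}\Phi,\quad\hat U_n=\sigma^{-3/2}U,\quad\hat u_n=\sigma^{-3/2}u,\quad\hat p_n=\sigma^{-1/2}p,\quad\hat w_n=w,\quad\eta_n=\sigma^{-3/2}h_* .
$$

Let $\hat\mu_n$ be the image of $\sigma^{-2}\mu$, and let $\hat b_n$ be the image of $b$. Then

$$
\hat p_n=\frac1\beta\log^+\frac1{\hat w_n},\qquad
\hat w_n'=-\frac1S\,\frac{\hat u_n}{(\eta_n+\hat u_n)^3}\quad(\xi\le\hat b_n),\qquad
\eta_n^2\le\frac CS . \tag{8.5}
$$

By Lemma 8.2, we may assume that $\eta_n\to\eta\ge0$ and that $\hat U_n\to\hat U$ locally uniformly on the closed half-plane. Then $\Psi_n\to\Psi$, and $\hat p_n$ converges vaguely to the boundary measure $\hat p$ of $\Psi$. We may also assume that $\hat\mu_n\to\hat\mu$ vaguely. Since $\|v\|_\infty=o(\sigma^2)$,

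$$
\hat u\ge-\eta,\qquad\hat u\,\hat p=0,\qquad\Psi(\zeta)^2=\pm2\zeta+\frac2\pi\int\frac{d\hat\mu(\xi)}{\zeta-\xi}. \tag{8.6}
$$

**Lemma 8.3.** *At the inlet, $\Psi=i\sqrt{2\zeta}$ and $\hat u=\kappa\max(-\xi,0)^{3/2}$. At the outlet there is $k\ge0$ such that, with $\hat d=-\sqrt2\,k$ and $s=\zeta-\hat d$,*

$$
\Psi=\sqrt{2s}-\frac k{\sqrt s},\qquad\hat U=\operatorname{Re}\big(\kappa s^{3/2}-2ks^{1/2}\big),\qquad\hat\mu=\frac\pi2k^2\delta_{\hat d}. \tag{8.7}
$$

*Proof.* 1. By (8.6), $\Psi$ is not affine. So $\operatorname{Im}\Psi>0$, and $E=\operatorname{supp}\hat p$ is nonempty. Moreover $\hat u=0$ on $E$.

We show that $E$ is an interval. Suppose that $(\xi_1,\xi_2)$ is a bounded component of its complement. By Property 6.2, $\hat u$ is strictly convex there, hence negative. So $\eta>0$, and $S$ is bounded by (8.5).

It follows that $\hat w_n$ increases by a fixed positive amount across the middle third of the gap. Everywhere $\hat w_n'\ge-\eta_n^{-3}\hat u_n^+$. Thus $\hat w_n$ stays bounded away from zero in a neighborhood of $\xi_2$. There $\hat p_n\to0$ uniformly, which contradicts $\xi_2\in E$.

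2. By reflection, $\Psi$ continues analytically across the interior of $E$, where it is imaginary. It also continues across the complement of $E$, where it is real. By Stieltjes inversion, $\hat\mu$ is carried by the finite endpoints of $E$.

Thus $\Psi^2$ is rational and equals $\pm2\xi+o(1)$ at infinity. It is nonpositive inside $E$ and nonnegative outside $E$. Hence $E=[\hat d,\infty)$ at the inlet and $E=(-\infty,\hat d]$ at the outlet, for some $\hat d$. In both cases

$$
\Psi^2=\pm2\zeta+\frac{k^2}{\zeta-\hat d},\qquad k\ge0 .
$$

3. At the inlet, $\Psi^2\ge0$ to the left of $\hat d$, which forces $k=0$. The change of sign at $\hat d$ then gives $\hat d=0$.

At the outlet, $s\Psi^2=2s^2+2\hat ds+k^2$ is nonnegative on the real line and has no zero in the open upper half-plane. So it has a double real zero, that is, $\hat d^{\,2}=2k^2$. The condition $\operatorname{Im}\Psi>0$ now gives $\Psi=\sqrt{2s}+\hat d/\sqrt{2s}$ with $\hat d\le0$. ∎

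**Lemma 8.4.** *We have $\eta>0$ and $k>0$, and $S$ is bounded. The pressure is positive on $(-\infty,b)$. Moreover*

$$
h_*\sim(\gamma\varepsilon)^{3/4},\qquad
\frac\ell\sigma\to\frac{3k}{\sqrt2},\qquad
\frac{b-1}\sigma\to\frac k{\sqrt2},\qquad
\frac{\min h}{h_*}\to1-\frac{2\theta}{3\sqrt3}.
$$

*Proof.* 1. Multiply (1.2) by $p_H'$ and integrate. We have $-\frac1\pi\int\log|x-s|\,p_H'(x)\,dx=u_H'(s)-s$. So Fubini's theorem and (7.5) give

$$
\|\mu\|=\int p_H'u-\int p\,u_H'\le\int_{-1}^1\frac{|u|\,dx}{\sqrt{1-|x|}}+\int_{-\infty}^{-1}\sqrt{x^2-1}\,p\,dx . \tag{8.8}
$$

Suppose that $\eta=0$. Then $\hat u\ge0$, so $k=0$. We estimate the right side of (8.8) in three parts.

- The interval $J$ contributes at most $Ch_*\sqrt\sigma=C\eta_n\sigma^2$.
- The rest of $[-1,1]$ and the interval $[-1-R\sigma,-1]$ contribute $o(\sigma^2)$, by Lemma 8.3.
- The remaining half-line contributes $o(\sigma^2)$, by Lemma 8.2(2).

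Thus $\|\mu\|=o(\sigma^2)$, and the definition of $\sigma$ gives $S\to1$.

At the inlet, for fixed $\delta\in(0,1)$, we have $\hat u_n>0$ on $(-\infty,-\delta]$. Since $\hat w_n(-\infty)=1$ and $\hat w_n\ge0$, equation (8.5) gives in the limit

$$
\int_{-1}^{-\delta}\kappa^{-2}|\xi|^{-3}\,d\xi\le1 .
$$

This is false for small $\delta$. Hence $\eta>0$, and by (8.5) we may assume that $S\to S_\infty<\infty$.

2. At the inlet, Lemma 8.2(2) permits dominated convergence in the integrated form of (8.5). So $\hat w_n$ converges locally uniformly. The limit is less than $1$ everywhere and is constant on $[0,\infty)$. This constant is $0$, because $\hat p\ne0$ there. Therefore

$$
S_\infty=\int_0^\infty\frac{\kappa t^{3/2}\,dt}{(\eta+\kappa t^{3/2})^3}=\gamma\eta^{-4/3}. \tag{8.9}
$$

Since $h_*^{4/3}/\varepsilon=S\eta_n^{4/3}$, we obtain $h_*\sim(\gamma\varepsilon)^{3/4}$.

3. At the outlet, $\hat w_n'\to0$ locally uniformly on $(-\infty,\hat d]$, and $\hat p$ charges every subinterval of this half-line. Hence $\hat w_n\to0$ locally uniformly there.

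By Lemma 8.2(5), we may assume that $\hat b_n\to\hat b$, and then $\hat u(\hat b)=0$. The derivatives $\hat w_n'$ are bounded near $\hat d$, while $\hat w_n(\hat b_n)=1$. So $\hat b>\hat d$. By (8.7), this forces $k>0$ and $\hat b-\hat d=3k/\sqrt2$.

Apply Fatou's lemma to the identity

$$
S\big(1-\hat w_n(\hat d)\big)=\int_{\hat d}^{\hat b_n}\frac{-\hat u_n}{(\eta_n+\hat u_n)^3}\,d\xi,
$$

whose integrands are uniformly bounded below. The limiting integral is finite. Since $\hat u$ is smooth on $(\hat d,\hat b)$, this implies $\eta+\hat u>0$ on $[\hat d,\hat b]$. The integrands therefore converge uniformly, and the limiting integral equals $S_\infty$.

Put $\xi=\hat d+(\hat b-\hat d)t$. Then

$$
\hat u=-\eta\vartheta\sqrt t\,(1-t),\qquad\vartheta=\kappa(\hat b-\hat d)^{3/2}/\eta .
$$

Comparison with (8.9) shows that $\vartheta$ satisfies (1.4). Thus $\vartheta=\theta$ and $\ell/\sigma\to\hat b-\hat d$. Also $\hat b=k/\sqrt2$.

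4. On $J$, Lemma 8.2(5) gives

$$
w\le w(x_+)+\varepsilon h_*^{-3}\int_Ju^+=o(1).
$$

By Lemma 8.2(3), $u=o(h_*)$ uniformly on $J$. Outside $J$ we use Lemmas 8.2(2) and 8.3. They give

$$
\frac{\min u}{h_*}\to-\theta\max_{0\le t\le1}\sqrt t\,(1-t)=-\frac{2\theta}{3\sqrt3}.
$$

5. By (8.3) and steps 2–4, $w<1$ to the left of any fixed neighborhood of $\hat b$ in the outlet variable.

Near $\hat b$ we have $\hat w_n\ge1/2$, and $\hat w_n'$ is bounded. So $\hat p_n\to0$ there in the Lipschitz norm. Subtract from $\hat U_n$ the logarithmic potential of $\hat p_n$ times a smooth cutoff equal to $1$ near $\hat b$. This potential tends to zero locally in $C^1$. The remainder extends harmonically across the axis near $\hat b$ by even reflection.

Thus $\hat u_n'\to\hat u'$ uniformly near $\hat b$. Since $\hat u'(\hat b)>0$ and $\hat u_n(\hat b_n)=0$, we have $\hat u_n<0$ to the left of $\hat b_n$ in a fixed neighborhood of $\hat b$. So $\hat w_n<1$ there as well. ∎

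## 9. Proof of Theorem 1.1

It suffices to show that every sequence considered in Section 8 has a subsequence along which the conclusions eventually hold. After Lemmas 7.5 and 8.4, it remains to find an atom of $\mu$ with the right position and mass for each large $n$. Convergence to (8.7) alone does not provide one, since diffuse measures can converge to an atom.

1. We use the outlet variable $s=\zeta-\hat d=re^{i\phi}$. Fix $k'\in(0,k)$. Let $D$ be the closed upper half-disc of radius $\rho=(k-k')/(3\kappa)$ centered at $s=0$. For $\delta>0$, define the harmonic function

$$
V(s)=-2k'r^{1/2}\cos\frac\phi2-\delta r^{3/4}\cos\Big(\frac{3\phi}4-\frac\pi8\Big).
$$

Since $|\cos(3\phi/2)|\le3\cos(\phi/2)$, we have on $D$

$$
V-\hat U\ge(k-k')r^{1/2}\cos\frac\phi2-\delta r^{3/4}\cos\Big(\frac{3\phi}4-\frac\pi8\Big).
$$

The last cosine is negative for $\phi>5\pi/6$. We can therefore fix $\delta$ so small that $V>\hat U$ on $D\setminus\{0\}$.

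On the real axis, $V$ is strictly decreasing and vanishes only at $0$. The second term of $V$ contributes $\frac34\delta r^{-1/4}\sin(\frac\pi8+\frac\phi4)$ to $-V_y$, and the first contributes a nonnegative amount. Hence

$$
|V(s)|\ge\frac\delta4|s|^{3/4},\qquad-V_y(s)\ge\frac\delta4|s|^{-1/4}\qquad(s\in\mathbb R\setminus\{0\}). \tag{9.1}
$$

2. Put $V_\tau(s)=V(s-\tau)$. For all sufficiently small $\tau_0\in(0,\rho)$, three strict inequalities hold.

- For $|\tau|\le\tau_0$, we have $V_\tau>\hat U$ on the closed semicircle bounding $D$, by continuity.
- We have $V_{\tau_0}>\hat U$ on $D$. Indeed $V_{\tau_0}>V\ge\hat U$ on the diameter, and the maximum principle applies.
- We have $V_{-\tau_0}(0)<0=\hat U(0)$.

For large $n$, all three hold with $\hat U_n$ in place of $\hat U$. By continuity in $\tau$, there is $\tau_n\in(-\tau_0,\tau_0)$ with

$$
\max_D(\hat U_n-V_{\tau_n})=0 .
$$

The maximum is attained at a point $s_n$ of the open diameter.

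3. Suppose that $r=|s_n-\tau_n|>0$. By Lemma 7.4(1) and (9.1),

$$
\hat p_n(s_n)\ge\frac\delta4r^{-1/4},\qquad|\hat u_n(s_n)|\ge\frac\delta4r^{3/4}.
$$

In particular, this point lies to the left of the outlet, and Lemma 8.2(3) applies to it. Since $S$ and $\eta_n$ are bounded, we obtain

$$
c\,r^{9/4}\le\hat w_n(s_n)\le\exp\big(-\tfrac14\beta\delta r^{-1/4}\big),
$$

with $c>0$ independent of $n$. But $r^{1/4}\log\big(1/(cr^{9/4})\big)$ is bounded above on $(0,2\rho)$, whereas $\beta\to\infty$. This is a contradiction. Hence $s_n=\tau_n$ for all large $n$.

4. Put $d=1+\sigma(\hat d+\tau_n)$. Then $u(d)=0$. The inequality $\hat U_n\le V_{\tau_n}$ gives, for small $y>0$,

$$
U(d+iy)\le-\sqrt2\,k'\sigma\sqrt y .
$$

Comparing with (7.7) at $\zeta=i$, we find $\mu(\{d\})=\pi K^2/2$ with $K\ge k'\sigma>0$. Lemma 7.5 now gives (1.6) and (1.7).

5. Vague convergence of $\hat\mu_n$ to $\frac\pi2k^2\delta_{\hat d}$ gives $\limsup K/\sigma\le k$. We may take $k'$ arbitrarily close to $k$ and $\tau_0$ arbitrarily small. Since $\hat d=-\sqrt2\,k$ and $\ell/\sigma\to3k/\sqrt2$, the assertions about $d$ and $K$ follow. The remaining assertions of parts 1 and 3 are in Lemma 8.4.

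Finally, a pressure in $L^2$ satisfying (A) would be a solution by Lemma 7.3. This is incompatible with (1.6). ∎

## 10. Proof of Theorem 1.2

Constants in this section may depend on $\alpha$ and $\lambda$. From step 3 on, they may also depend on the number $T$ fixed in step 2. They do not depend on $m$ or $a_0$ unless indicated.

1. *Capping the viscosity.* For $m\ge2$, set $P_m(t)=\alpha^{-1}\log^+\frac1{1-t}$ for $t\le1-1/m$, and continue $P_m$ by its tangent line. This corresponds to the viscosity $\min(e^{\alpha p},m)$. The function $P_m$ is convex, nondecreasing and Lipschitz. It satisfies $P_m(t)\ge t/\alpha$ everywhere, and $P_m(t)\le2t^+/\alpha$ for $t\le1/2$.

Let $X$ be the Banach space of continuous functions with finite norm $\sup(1+x^2)|p|$. For $0<a_0<1<T$, consider

$$
\mathcal K=\Big\{p\in X:\ p\ge0,\ \int p\le\frac\pi2\Big\}\times[0,T]\times[a_0,T].
$$

Given $(p,b,a)\in\mathcal K$, define $h$ by (1.2), choosing $h_0$ so that $\min_{(-\infty,b]}h=a$. Put

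$$
h_*=\frac{\int_{-\infty}^bh^{-2}}{\int_{-\infty}^bh^{-3}},\qquad
Q(x)=\varepsilon\int_{-\infty}^{\min(x,b)}\frac{h-h_*}{h^3},\qquad
L=\int P_m(Q).
$$

Then $Q=0$ on $[b,\infty)$. Also $Q>0$ near $-\infty$, so $L>0$.

Lemma 7.1 gives $a\le\bar h\le a+C$. Jensen's inequality gives $\int_{-\infty}^bh^{-3}\ge\bar h^{-3}$. Splitting the numerator of $h_*$ at the level $h=T$ and using (7.1), we get

$$
a\le h_*\le T+CT^{-3/2}\bar h^3\le CT^{3/2}. \tag{10.1}
$$

Consider the map

$$
(p,b,a)\mapsto\Big(\min\big(1,\tfrac\pi{2L}\big)P_m(Q),\ \ [\,b+h_*-h(b)\,],\ \ [\,a+L-\tfrac\pi2\,]\Big),
$$

where the brackets denote projection onto $[0,T]$ and $[a_0,T]$ respectively. We have $|Q'|\le C(a_0,T)(1+x^2)^{-2}$. By dominated convergence and the Arzelà–Ascoli theorem, this is a continuous map of $\mathcal K$ into itself with relatively compact range. Schauder's theorem gives a fixed point. There $p$ is Lipschitz and nonzero, and $h\in C^1$.

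2. *The constraints at the fixed point.* Fix $T$ large. Since $h(T)\ge T^2/4-C>h_*$, we have $b<T$. Therefore $h(b)\ge h_*$, with equality if $b>0$.

Let $b'=\max\operatorname{supp}p\le b$. The function $h$ is convex on $[b',\infty)$. If $h'(b)<0$, then $h$ is strictly decreasing on $[b'-\delta,b]$ for some $\delta>0$. So $h>h_*$ and $Q<0$ on $[b'-\delta,b)$, which contradicts the definition of $b'$.

Thus $0\le h'(b)=b-Hp(b)$. Since $Hp(b)>0$, we get $b>0$ and hence $h(b)=h_*$. Convexity gives $h\ge h_*$ on $[b,\infty)$.

If $a=T$, then (7.2) and (10.1) give $L\le CT^{-1/2}<\pi/2$, which is impossible at a fixed point. So $a<T$. It follows that $L\le\pi/2$ and $p=P_m(Q)$. Moreover $L=\pi/2$ unless $a=a_0$.

3. *A lower bound for $h_*$.* Since $p$ is a nondecreasing function of $Q$, Property 6.1 gives

$$
-\frac\varepsilon{2h_*}=\int Q'h'=-\int Q-\int Q'Hp\ge-\int Q\ge-\frac{\alpha\pi}2 .
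$$

Hence $h_*\ge\lambda/\pi$.

4. *A uniform Hölder bound.* By Lemma 7.1 there is $R_1$ such that $p\le C|x|^{-3}$ and $|v|\le C$ for $x\le-R_1$. The proof of Lemma 7.3 gives (1.3), with $z^2-2L/\pi$ in place of $z^2-1$. Here $\mu=p'u\,dx\ge0$, and $\|\mu\|=-\int xp\le C$.

Let $I=[-R_1-2,T+2]$. Properties 6.2 and 6.3 give a number $A=C(1+\|v\|_\infty)^{1/2}\ge1$ such that

$$
[u]_{1/2}\le A\ \text{ on }I,\qquad\int_{I'}p\le A|I'|^{1/2}\ \text{ for all intervals }I'\subset I .
$$

Minkowski's inequality in (1.2), together with $0\le\bar h\le C$, gives $\|u\|_{L^2(I)}\le C$.

Let $x\in[-R_1,b)$, $t=|u(x)|>0$ and $r=t^2/(4A^2)$. Since $u(b)=0$, we have $r\le C$. The $L^2$ bound then gives $rt^2\le C$. So $t\le CA^{1/2}$ and $r\le C/A$. Fix $M\ge1$. We may assume $Mr\le1$, since otherwise $A\le CM$.

On one of the intervals $[x-r,x]$ and $[x,x+r]$, the function $Q$ increases away from $x$ by at least $q=crt(1+t)^{-3}$. On that interval $|u|\ge t/2$. Hence

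$$
\Delta:=P_m(Q(x)+q)-p(x)\le2\|\mu\|/t .
$$

On $[x-Mr,x]$ we have $Q'\le\varepsilon u^+/h_*^3\le Ct\sqrt M$. Thus $Q\ge Q(x)-Bq$ there, with $B=CM^{3/2}A^{3/2}$. Convexity of $P_m$ gives $p\ge p(x)-B\Delta$ on this interval. Averaging over it, we obtain

$$
|v(x)|\le tB\Delta+tA(Mr)^{-1/2}\le CM^{3/2}A^{3/2}+2A^2M^{-1/2}.
$$

Recall that $A^2=C(1+\|v\|_\infty)$. Choosing $M$ large, we conclude that $A\le C$.

5. *Positivity of the film.* Suppose that $a$ is small. By step 4, $h\le2a\le h_*/2$ on a subinterval of $(-\infty,b]$ of length $ca^2$. Since $Q(b)=0$, (7.1) gives

$$
\frac ca\le\int_{-\infty}^b\frac{u^-}{h^3}=\int_{-\infty}^b\frac{u^+}{h^3}\le C .
$$

Thus $a\ge c$. Taking $a_0<c$, we get $L=\pi/2$. We denote this solution of the capped problem by $p_m,h_m,Q_m$.

6. *Removing the cap.* Along a subsequence, $b$, $h_0$ and $h_*$ converge, $h_m\to h>0$ locally uniformly, and $Q_m\to Q$ in $C^1_{\rm loc}$. Put $w=1-Q$.

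At every point of $\{w\le0\}$ we have $p_m\to\infty$. By Fatou's lemma this set is null, so $w\ge0$. Off $Z=\{w=0\}$, the functions $p_m$ converge locally uniformly to $p=\alpha^{-1}\log^+(1/w)$.

By the uniform tail bound, $p_m\,dx$ converges to a measure $p\,dx+\nu$ of mass $\pi/2$, where $\nu\ge0$ is carried by $Z$. By step 4, $\nu$ has no atoms.

Since $u=0$ on $Z$, the uniformly bounded functions $p_mu_m$ converge weak-$*$ to $v=pu$. This function is continuous by (7.4). The dissipation measures have a vague limit along a further subsequence. Hence (A) and (B) hold, with $p\,dx+\nu$ in place of $p\,dx$ in the load, in (1.2) and in $\Phi$. The proofs of Lemmas 7.2 and 7.4(1) apply unchanged to this limit.

7. *The measure $\nu$ vanishes.* Suppose it does not. Since $Z$ is compact and null, there are arbitrarily short compact intervals $I$ with $\nu(I)>100\int_Ip$. Choose one that is so short that $w\le1/2$ on it.

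Let $I_*=[x_1,x_2]$ maximize $\nu(I')-100\int_{I'}p$ among the closed subintervals $I'$ of $I$. Put $l=x_2-x_1>0$ and $p_0=\min_{I_*}p\in(0,\infty)$. By maximality,

$$
\nu([x_1,x_1+s])\ge100p_0s,\qquad\nu([x_2-s,x_2])\ge100p_0s\qquad(0<s\le l).
$$

Thus $x_1,x_2\in Z$. Property 6.2 and $U_y=-\operatorname{Im}\Phi<0$ give

$$
U(x_j+iy)\le-15p_0\min(y,l)\qquad(j=1,2).
$$

In the half-strip above $I_*$, compare $U$ with the harmonic function

$$
V(z)=-\frac{15p_0\,l^2y}{|z-x_2-l|^2}.
$$

The difference $U-V$ is nonpositive on the vertical sides and tends to $-\infty$ as $y\to\infty$. It equals $u$ on the bottom. If $\max_{I_*}u>0$, then Lemma 7.4(1) gives $p\ge15p_0/4$ at a point where this maximum is attained. By (7.4), in either case

$$
u\le Ce^{-5\alpha p_0/4}\quad\text{on }I_* .
$$

Since $w(x_2)=0$, integration gives $w\le Cl\,e^{-5\alpha p_0/4}$ on $I_*$. If $I$ is so short that $Cl\le1$, this implies $p_0\ge5p_0/4$, a contradiction. So $\nu=0$, and the limit is a solution. ∎

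## 11. Applications

### 11.1. Heavy load at fixed speed

Let $W$ be the load per unit length, $\mathsf R$ the reduced radius, $E'$ the reduced modulus and $\bar u$ the mean surface speed. Let the viscosity at pressure $P$ be $\eta_0e^{\alpha_0P}$. The Hertz half-width and maximum pressure are $a_H=(8W\mathsf R/\pi E')^{1/2}$ and $P_H=2W/(\pi a_H)$. The film thickness is measured in units of $a_H^2/\mathsf R$, and

$$
\alpha=\alpha_0P_H,\qquad\lambda=\frac{12\eta_0\bar u\,\mathsf R^2}{a_H^3P_H}.
$$

**Corollary 11.1.** *Fix $\mathsf R,E',\bar u,\eta_0,\alpha_0>0$. For all sufficiently large $W$, solutions exist and every solution has an infinite spike. As $W\to\infty$, the dimensional film thickness $\mathsf h_*=h_*a_H^2/\mathsf R$ satisfies*

$$
\frac{\mathsf h_*}{\mathsf R}\sim(12\gamma)^{3/4}\Big(\frac\pi8\Big)^{1/8}
\Big(\frac{\alpha_0\eta_0\bar u}{\mathsf R}\Big)^{3/4}\Big(\frac W{E'\mathsf R}\Big)^{-1/8}.
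$$

*The ratio of the minimum film thickness to $\mathsf h_*$ tends to $1-2\theta/(3\sqrt3)$.*

*Proof.* The number $\varepsilon$ is a constant multiple of $W^{-3/2}$, and $\alpha\varepsilon^{1/4}$ is a constant multiple of $W^{1/8}$. Apply Theorems 1.1 and 1.2. ∎

Numerically, the prefactor is about $2.20$ and the ratio is about $0.75$.

### 11.2. Capped viscosity

**Corollary 11.2.** *Assume (1.5). The pressures $p_m$ constructed in Section 10 for the viscosity $\min(e^{\alpha p},m)$ satisfy $\|p_m\|_{L^2}\to\infty$ and $\max p_m\to\infty$ as $m\to\infty$.*

*Proof.* A subsequence bounded in $L^2$ would give a solution in $L^2$, by steps 6 and 7 of Section 10. This contradicts Theorem 1.1. The second assertion follows from $\|p_m\|_{L^2}^2\le\frac\pi2\max p_m$. ∎

The proof of Theorem 1.1 uses compactness and gives no numerical value for $\varepsilon_0$. It also leaves the following question open.

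**Q:** Under (1.5), is the solution unique, and is $d$ the only point at which the pressure is infinite?
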